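\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SL}{\operatorname{SL}}

\title{\bf Explicit functions with\\ partition-independent pathwise variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p>1$ we construct explicit functions that are H\"older continuous of order $1/p$ and have the same nonzero $p$-th variation along all shifted uniform grids. They are thus $p$-rough in the sense of Cont. One example is a Fourier series whose coefficients come from Ramanujan's $\tau$-function. A second construction prescribes an arbitrary Lipschitz $p$-th variation, simultaneously along all partition sequences with slowly varying steps. We show that this condition on the steps cannot be relaxed by any fixed amount. For $p=2$ we obtain an explicit $d$-dimensional driver for which the Euler schemes of noncommuting It\^o equations converge to a limit that does not depend on the partitions. The proofs rest on equidistribution for the horocycle flow.
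\end{abstract}

\section{Introduction}

F\"ollmer \cite{Follmer} showed that It\^o's formula holds for a single continuous function $x$, provided that the sums of its squared increments converge along a given sequence of partitions. Cont and Perkowski \cite{CP} extended this calculus to functions with a $p$-th variation. Since no probability measure is involved, the theory is well suited to hedging under model uncertainty \cite{BW,Lyons,PP}.

Its weak point is the dependence on the partitions. By choosing them suitably, one can give one and the same path very different quadratic variations \cite{Freedman,DOS}. Explicit integrators have been obtained from Faber--Schauder series, for $p=2$ in \cite{Schied,MS16} and for general $p$ in \cite{MS19,DKL}. These constructions are adapted to one fixed sequence of partitions. Their variation can change, or cease to exist, along another one, even if that one consists of uniform grids; see \cite{DS} for examples.

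Cont and Das \cite{CD} therefore looked for conditions under which the variation is a property of the path alone. Recently, Cont \cite{Cont} called a function \emph{$p$-rough} if it has the same nonzero $p$-th variation along all shifted uniform grids. He proved that fractional Brownian motion with Hurst index $1/p$ is almost surely $p$-rough. A Faber--Schauder series with independent random signs is almost surely $2$-rough, but its analogue for $p=4$ is not $4$-rough. Das and Schied \cite{DS} showed that the $p$-th variation of such series depends on the partitions for every $p\neq2$.

All these $p$-rough functions are obtained almost surely. As far as we know, three questions have remained open. Can a $p$-rough function be written down? Can it be H\"older continuous of the critical order $1/p$ if $p\neq2$, which fractional Brownian paths are not? And how large a class of partitions can a single function accommodate? We answer them by constructing the following objects.
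\begin{enumerate}[\rm(A)]
\item For every $p>1$, explicit Fourier series that are $p$-rough and H\"older continuous of order $1/p$. For instance,
\[
t\longmapsto\sum_{n=1}^\infty\frac{\tau(n)}{n^{13/2}}\cos 2\pi nt,
\]
where $\tau$ is Ramanujan's function, has quadratic variation $ct$ with $c\approx3.79$ along all shifted uniform grids.
\item For every $p>1$, a vector space of functions $x_w$, $w\in L^\infty[0,1]$, which are H\"older continuous of order $1/p$ and have $p$-th variation $\int_0^t|w|^p\,ds$ along \emph{every} sequence of partitions whose step lengths satisfy $\sum_j|\ell_{j}-\ell_{j-1}|\to0$.
\item For arbitrary, not necessarily commuting, smooth vector fields $V$, functions $z$ with the local covariation $\int_0^tVV^\top(z(s))\,ds$ along all these sequences. They are the limits of Euler schemes with an explicit driver.
\end{enumerate}
We also prove that the condition in (B) is sharp. If it is weakened to $\sum_j|\ell_j-\ell_{j-1}|\le\delta$ for a fixed $\delta>0$, then no H\"older function of order $1/p$ has a nonzero invariant $p$-th variation.

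Our functions are fractional integrals of automorphic forms. Their H\"older regularity is well known \cite{Chamizo,MillerSchmid}, and closely related H\"older cocycles appear in the work of Bufetov and Forni \cite{BF}. We use the fact that a normalized increment is the value of one bounded continuous function at a point of a quotient of $\SL_2(\R)$. Passing to the next interval of a partition moves this point approximately by the time-one map of the horocycle flow. This is true whatever the length of the interval, and the known rigidity of the flow then determines the limit of the power sums. For evenly spaced points on closed horocycles, equidistribution was studied in \cite{MarklofS}. The devices of evaluating a variation by equidistribution and of prescribing it through an amplitude function were used for dyadic partitions in \cite{MS16}; see also \cite{DKL}. That convergent left-point Riemann sums lead to convergent Euler schemes is known from \cite{PP,AKLP}.

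Section~\ref{s:prelim} contains the definitions and the two basic propositions. Section~\ref{s:spaces} treats (A), (B) and the sharpness result, and Section~\ref{s:ito} treats (C). The proofs are in Section~\ref{s:proofs}.

\section{Main results}

\subsection{Preliminaries}\label{s:prelim}

We fix $p>1$ and put $H=1/p$. For a partition $\pi=\{0=t_0<\dots<t_N=1\}$ let $\ell_j=t_{j+1}-t_j$, and set $\ell_{-1}=\ell_N=0$. For $x\in C[0,1]$ let
\[
[x]^p_\pi(t):=\sum_{j=0}^{N-1}|x(t_{j+1}\wedge t)-x(t_j\wedge t)|^p .
\]
We say that $x$ has \emph{$p$-th variation $A$ along $(\pi_n)$} if $[x]^p_{\pi_n}\to A$ uniformly on $[0,1]$. Covariations are defined in the same way with products of increments. Partition sequences need not be refining.

\begin{definition}\label{d:slow}
Let
\[
\nu(\pi):=\sum_{j=0}^N|\ell_j-\ell_{j-1}|,
\]
and let $h_n(r)$ be the length of the interval of $\pi_n$ that contains $r\in[0,1)$.
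\begin{enumerate}[\rm(a)]
\item The sequence $(\pi_n)$ is \emph{slowly varying} if $\nu(\pi_n)\to0$.
\item It is \emph{balanced in measure} if there are numbers $\lambda_n>0$ with the following property. For each $\varepsilon>0$ there is $C\ge1$ such that, for all large $n$, we have $h_n/\lambda_n\in[1/C,C]$ outside a set of Lebesgue measure at most $\varepsilon$.
\end{enumerate}
\end{definition}

The mesh of $\pi$ is at most $\nu(\pi)/2$, with equality if the step lengths are monotone. Any sequence of shifted uniform grids
\[
\{0,1\}\cup\big((a_n+\lambda_n\Z)\cap[0,1]\big),\qquad \lambda_n\to0,
\]
satisfies (a) and (b). So does its image under an increasing $C^1$-diffeomorphism of $[0,1]$. A function is \emph{$p$-rough} \cite{Cont} if it has one and the same continuous $p$-th variation $A\not\equiv0$ along all sequences of shifted uniform grids.

Now let $G=\SL_2(\R)$ and
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
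a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\text{so that}\quad a_yu_t=u_{yt}a_y .
\]
We work with two lattices $\Lambda\subset G$, namely $\Lambda_0=\SL_2(\Z)$ and
\[
\Lambda_1=\left\{\begin{pmatrix}a+b\sqrt3&c+d\sqrt3\\-c+d\sqrt3&a-b\sqrt3\end{pmatrix}\;\middle|\;
\begin{array}{l}a,b,c,d\in\Z,\\ a^2+c^2-3(b^2+d^2)=1\end{array}\right\}.
\]
Let $M=\Lambda\backslash G$, and let $m$ be the probability measure on $M$ that is invariant under right translations. For $\Lambda_1$ the space $M$ is compact, because $a^2+c^2=3(b^2+d^2)$ has no nonzero integer solution \cite[Chapter~5]{Katok}.

Let $k\ge4$ be even and let $f$ be holomorphic on the upper half-plane. Put
\[
f_g(z)=(\gamma z+\delta)^{-k}f\Big(\frac{\alpha z+\beta}{\gamma z+\delta}\Big),\qquad
g=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in G.
\]
We call $f$ a \emph{cusp form of weight $k$} if $f_g=f$ for all $g\in\Lambda$ and $y^{k/2}|f(t+iy)|$ is bounded. For $\Lambda_0$ this is the usual notion, and for $\Lambda_1$ the bound is automatic. The function $F(g):=f_g(i)$ is smooth and bounded on $M$. For two cusp forms we put
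\[
(f,\tilde f):=\int_M F\,\overline{\tilde F}\,dm.
\]
This vanishes if the weights differ, since $F$ and $\tilde F$ then transform by different characters of $\operatorname{SO}(2)$. Our basic function is
\begin{equation}\label{e:x}
x^f(t):=\Re\int_0^\infty y^{k/2+H-1}\big(f(t+iy)-f(iy)\big)\,dy,\qquad t\in\R .
\end{equation}

\begin{proposition}\label{p:incr}
The integral \eqref{e:x} converges absolutely, and there is a bounded continuous function $\xi_f:M\to\R$ such that
\begin{equation}\label{e:incr}
x^f(t+\ell)-x^f(t)=\ell^H\xi_f(\Lambda u_ta_\ell),\qquad t\in\R,\ \ell>0 .
\end{equation}
If $\tilde f$ is another cusp form, of any weight, then
\begin{equation}\label{e:cov}
m(\xi_f\xi_{\tilde f})=\Re(f,\tilde f)\,\frac{2^k\,\Gamma(k/2+H)^2}{\Gamma(k)}\int_0^\infty\frac{1-\cos v}{v^{1+2H}}\,dv .
\end{equation}
In particular, $x^f$ is H\"older continuous of order $H$, and $m(|\xi_f|^p)>0$ if $f\ne0$.
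\end{proposition}

Given $\pi_n$, define $g_n(r):=\Lambda u_{t_j}a_{\ell_j}\in M$ for $r\in[t_j,t_{j+1})$.

\begin{proposition}\label{p:equi}
Let $(\pi_n)$ be slowly varying. If $\Lambda=\Lambda_0$, suppose also that it is balanced in measure. Then, for all bounded continuous $\varphi$ on $M$ and all $\psi\in L^1[0,1]$,
\[
\int_0^t\psi(r)\varphi(g_n(r))\,dr\longrightarrow m(\varphi)\int_0^t\psi(r)\,dr
\qquad\text{uniformly in }t\in[0,1].
\]
\end{proposition}

\subsection{Constructing vector spaces of functions with prescribed intrinsic variation}\label{s:spaces}

We begin with the modular group. Here \eqref{e:x} is a Fourier series.

\begin{theorem}\label{t:modular}
Let $f(z)=\sum_{n\ge1}c_ne^{2\pi inz}$ be a nonzero cusp form of weight $k$ for $\SL_2(\Z)$. Then
\[
S_f(t):=\Re\sum_{n=1}^\infty\frac{c_n}{n^{k/2+H}}\,e^{2\pi int}
\]
converges uniformly and is H\"older continuous of order $H$. Along every sequence of partitions that is slowly varying and balanced in measure, the following assertions hold.
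\begin{enumerate}[\rm(a)]
\item $S_f$ has $p$-th variation $\gamma_ft$, where
\[
\gamma_f=\Big(\frac{(2\pi)^{k/2+H}}{\Gamma(k/2+H)}\Big)^p\,m(|\xi_f|^p)>0 .
\]
\item If $p=2$ and $\tilde f$ is another cusp form, then $S_f$ and $S_{\tilde f}$ have covariation
\[
\frac{\pi^2(4\pi)^k}{\Gamma(k)}\,\Re(f,\tilde f)\,t.
\]
\end{enumerate}
In particular, $S_f$ is $p$-rough.
\end{theorem}

\begin{example}
Take Ramanujan's form $f(z)=\sum_n\tau(n)e^{2\pi inz}$ of weight $12$. Then $\sum_n\tau(n)n^{-6-1/p}\cos2\pi nt$ is $p$-rough for every $p>1$. Here $(f,f)$ is $3/\pi$ times the classical Petersson integral, whose value is $1.03536\ldots\times10^{-6}$. This gives the constant $c\approx3.79$ in (A).
\end{example}

For $\Lambda_1$ no balance condition is needed. Explicit cusp forms are given by Poincar\'e series.

\begin{lemma}\label{l:poincare}
For $k=12,16,20,\dots$, the series
\[
P_k(z):=\sum_{\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in\Lambda_1}
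\Big(\frac{2i}{\alpha z+\beta+i(\gamma z+\delta)}\Big)^k
\]
is a nonzero cusp form of weight $k$ for $\Lambda_1$.
\end{lemma}

We extend $w\in L^\infty[0,1]$ by zero, put $w_y(t):=y^{-1}\int_t^{t+y}w(s)\,ds$, and define
\[
x^f_w(t):=\Re\int_0^1y^{k/2+H-1}\,w_y(t)\,f(t+iy)\,dy,\qquad t\in[0,1].
\]

\begin{theorem}\label{t:main}
Let $f$ be a cusp form for $\Lambda_1$. Then $w\mapsto x_w^f$ is a bounded linear map from $L^\infty[0,1]$ to the space of H\"older functions of order $H$. Along every slowly varying sequence of partitions, the following assertions hold.
\begin{enumerate}[\rm(a)]
\item $x^f_w$ has $p$-th variation $m(|\xi_f|^p)\int_0^t|w(s)|^p\,ds$.
\item If $p=2$, if $\tilde f$ is another cusp form for $\Lambda_1$, and if $\tilde w\in L^\infty[0,1]$, then $x^f_w$ and $x^{\tilde f}_{\tilde w}$ have covariation $m(\xi_f\xi_{\tilde f})\int_0^tw(s)\tilde w(s)\,ds$.
\end{enumerate}
The same assertions hold for $x^f$ and $x^{\tilde f}$, with $w=\tilde w=1$.
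\end{theorem}

Taking for $f$ a suitable multiple of $P_{12}$ gives the space in (B). It also yields the following characterization.

\begin{corollary}\label{c:char}
For $A:[0,1]\to\R$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $A$ is nondecreasing and Lipschitz continuous with $A(0)=0$.
\item Some H\"older function of order $1/p$ has $p$-th variation $A$ along some sequence of partitions with vanishing mesh.
\item Some H\"older function of order $1/p$ has $p$-th variation $A$ along every slowly varying sequence of partitions.
\end{enumerate}
\end{corollary}

The H\"older exponent of $x^f$ is attained everywhere.

\begin{proposition}\label{p:nondiff}
Let $f\neq0$ be a cusp form for $\Lambda_1$. There is $c>0$ such that the oscillation of $x^f$ on every interval of length $h$ is at least $ch^H$. In particular, $x^f$ is nowhere differentiable.
\end{proposition}

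The next result shows that the condition $\nu(\pi_n)\to0$ cannot be replaced by $\nu(\pi_n)\le\delta$, for our functions or for any others of the same regularity.

\begin{theorem}\label{t:sharp}
Let $x$ be H\"older continuous of order $1/p$. Suppose that $[x]^p_\pi(1)$ does not tend to zero along the uniform partitions $\{0,\frac1n,\dots,1\}$. Then for every $\delta>0$ there are sequences $(\pi_n^+)$ and $(\pi_n^-)$ with vanishing mesh and $\nu(\pi_n^\pm)\le\delta$ such that
\[
\liminf_{n\to\infty}\big([x]^p_{\pi_n^+}(1)-[x]^p_{\pi_n^-}(1)\big)>0 .
\]
\end{theorem}

\subsection{Constructing functions with local covariation via Euler schemes}\label{s:ito}

In this section $p=2$ and $\Lambda=\Lambda_1$. Fix $d\ge1$. For $i=1,\dots,d$, let $f^i$ be the positive multiple of $P_{8+4i}$ for which $m(\xi_{f^i}^2)=1$. Put
\begin{equation}\label{e:driver}
x:=(x^{f^1},\dots,x^{f^d})^\top .
\end{equation}
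The weights are distinct. By \eqref{e:cov} and Theorem~\ref{t:main}, $x$ therefore has covariation matrix $t\Id$ along every slowly varying sequence.

For $d\ge2$, the covariation alone is not enough to solve It\^o equations, because F\"ollmer's formula provides integrals only for integrands of gradient type. Our driver nevertheless allows arbitrary vector fields. We write $x_{s,t}=x(t)-x(s)$.

\begin{theorem}\label{t:ito}
Let $b:\R^e\to\R^e$ and $V:\R^e\to\R^{e\times d}$ be of class $C_b^3$, and let $z_0\in\R^e$. There is a function $z:[0,1]\to\R^e$, H\"older continuous of order $1/2$, such that the following assertions hold along every slowly varying sequence of partitions.
\begin{enumerate}[\rm(a)]
\item The Euler scheme
\[
z_{j+1}=z_j+b(z_j)\ell_j+V(z_j)x_{t_j,t_{j+1}}
\]
satisfies $\max_j|z_j-z(t_j)|\to0$.
\item $z$ solves $dz=b(z)\,dt+V(z)\,dx$ in F\"ollmer's sense. That is, uniformly in $t$,
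\[
z(t)=z_0+\int_0^tb(z(s))\,ds+\lim_{n\to\infty}\sum_{t_{j+1}\le t}V(z(t_j))\,x_{t_j,t_{j+1}} .
\]
\item $z$ has covariation matrix $\int_0^tV(z(s))V(z(s))^\top ds$.
\end{enumerate}
\end{theorem}

Paths with a covariation as in (c) are the ones for which the hedging arguments of \cite{BW,Lyons} are designed. Theorem~\ref{t:ito} produces such paths in every dimension, with a covariation that is the same for all slowly varying rebalancing grids.

\begin{remark}
Corollary~\ref{c:char} concerns H\"older functions only, and we do not construct functions with a singular intrinsic variation. The function $z$ in Theorem~\ref{t:ito} is determined by (a). We do not claim that (b) alone determines it.
\end{remark}

\section{Proofs}\label{s:proofs}

Throughout, $C$ denotes a constant whose value may change from line to line.

\subsection{An auxiliary result and the proofs of Propositions~\ref{p:incr} and~\ref{p:equi}}

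Let $f$ be a cusp form of weight $k$. From $f_{gh}=(f_g)_h$ we get
\begin{equation}\label{e:F}
F(gu_ta_y)=y^{k/2}f_g(t+iy).
\end{equation}
Hence $|f_g(t+iy)|\le Cy^{-k/2}$ uniformly in $g$. Cauchy's estimate on the disc of radius $y/2$ gives $|f_g'(t+iy)|\le Cy^{-k/2-1}$, and so
\begin{equation}\label{e:lip}
|F(gu_ta_y)-F(gu_sa_y)|\le C\min\{1,|t-s|/y\}.
\end{equation}

The following lemma is the classical formula for the matrix coefficients of the holomorphic discrete series. We include its short proof.

\begin{lemma}\label{l:kernel}
For cusp forms $f,\tilde f$ of weights $k,\tilde k$, and for $z,z'$ in the upper half-plane,
\[
\int_M f_g(z)\tilde f_g(z')\,dm=0,\qquad
\int_M f_g(z)\overline{\tilde f_g(z')}\,dm=(f,\tilde f)\Big(\frac{z-\bar z'}{2i}\Big)^{-k}.
\]
\end{lemma}

\begin{proof}
Call the first integral $J(z,z')$. The function $s\mapsto J(z+s,z'+s)$ is holomorphic on a half-plane that contains $\R$. It is constant on $\R$, because $f_g(z+s)=f_{gu_s}(z)$ and $m$ is invariant. It tends to zero as $s\to i\infty$. Hence $J=0$.

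The second integral is holomorphic in $z$ and antiholomorphic in $z'$, so it is determined by its values for $z=z'$. By \eqref{e:F} and the invariance of $m$, its value at $z=z'=t+iy$ is $y^{-(k+\tilde k)/2}(f,\tilde f)$. This agrees with the right-hand side; for $k\ne\tilde k$ both are zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:incr}]
Put
\[
\Phi_f(g):=\int_0^\infty y^{H-1}\big(F(gu_1a_y)-F(ga_y)\big)\,dy,\qquad \xi_f:=\Re\Phi_f .
\]
By \eqref{e:lip}, the integrand is dominated by the integrable function $Cy^{H-1}\min\{1,1/y\}$. So $\Phi_f$ is bounded and continuous. The same estimate shows that \eqref{e:x} converges absolutely. For $g=u_ta_\ell$ we have $gu_1a_y=u_{t+\ell}a_{\ell y}$ and $ga_y=u_ta_{\ell y}$. Substituting $y\mapsto y/\ell$ and using \eqref{e:F} gives \eqref{e:incr}.

By Lemma~\ref{l:kernel} and Fubini's theorem, $m(\Phi_f\Phi_{\tilde f})=0$. Therefore
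\[
m(\xi_f\xi_{\tilde f})=\tfrac12\Re m(\Phi_f\overline{\Phi_{\tilde f}}).
\]
This vanishes if $\tilde k\ne k$. For $\tilde k=k$ we insert
\[
\Big(\frac{z-\bar z'}{2i}\Big)^{-k}=\frac{2^k}{\Gamma(k)}\int_0^\infty v^{k-1}e^{iv(z-\bar z')}\,dv
\]
into Lemma~\ref{l:kernel}. With $\sigma=k/2+H$ we obtain
\begin{align*}
m(\Phi_f\overline{\Phi_{\tilde f}})
&=(f,\tilde f)\frac{2^k}{\Gamma(k)}\int_0^\infty v^{k-1}|e^{iv}-1|^2\Big(\int_0^\infty y^{\sigma-1}e^{-vy}\,dy\Big)^2dv\\
&=(f,\tilde f)\frac{2^k\Gamma(\sigma)^2}{\Gamma(k)}\int_0^\infty\frac{2(1-\cos v)}{v^{1+2H}}\,dv .
\end{align*}
This proves \eqref{e:cov}.
\end{proof}

We now use the following facts about the horocycle flow $g\mapsto gu_s$ on $M$.
\begin{enumerate}[\rm(H1)]
\item The map $g\mapsto gu_1$ is ergodic with respect to $m$ (Moore \cite{Moore}).
\item For $\Lambda_1$, the only flow-invariant probability measure is $m$ (Furstenberg \cite{Furstenberg}).
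\item For $\Lambda_0$, every ergodic flow-invariant probability measure other than $m$ is carried by a periodic orbit (Dani \cite{Dani}). The union of the periodic orbits is $P=\{\Lambda_0u_ta_y\mid t\in\R,\ y>0\}$.
\item For $\Lambda_0$ and bounded continuous $\varphi$, we have $\int_0^1\varphi(\Lambda_0u_ra_y)\,dr\to m(\varphi)$ as $y\downarrow0$ (Sarnak \cite{Sarnak}).
\end{enumerate}
Note that $m(P)=0$ and that $Pa_y=P$ for all $y>0$.

\begin{proof}[Proof of Proposition~\ref{p:equi}]
The integrals on the left are equicontinuous in $t$, and $\psi$ may be replaced by $\psi1_{[0,t]}$. So it suffices to treat $t=1$. By linearity and density, we may take $\psi$ continuous and nonnegative with integral $1$. Write $\gamma_j=\Lambda u_{t_j}a_{\ell_j}$ and
\[
\mu_n:=\sum_j\ell_j\psi(t_j)\,\delta_{\gamma_j}.
\]
The mesh tends to zero, so the total mass of $\mu_n$ tends to $1$. We must show that $\mu_n\to m$ weakly.

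For a finite measure $\mu$ on $M$, define $\bar\mu(\varphi):=\int_0^1\mu(\varphi(\cdot\,u_s))\,ds$. Since $\gamma_ju_s=\Lambda u_{t_j+s\ell_j}a_{\ell_j}$, we have for $\varphi\ge0$
\begin{equation}\label{e:bar}
\bar\mu_n(\varphi)\le\|\psi\|_\infty\int_0^1\varphi(\Lambda u_ra_{h_n(r)})\,dr .
\end{equation}

\emph{Step 1: $(\mu_n)$ is tight, and for $\Lambda_0$ every limit point $\mu$ satisfies $\bar\mu(P)=0$.}
Only $\Lambda_0$ needs an argument. Fix $\varepsilon>0$, and take $\lambda_n$ and $C$ from Definition~\ref{d:slow}(b). Then $\lambda_n\to0$. For continuous $\varphi:M\to[0,1]$, put
\[
\varphi^*(g):=\max_{1/C\le y\le C}\varphi(ga_y).
\]
This function is continuous. By \eqref{e:bar} and (H4),
\begin{equation}\label{e:dom}
\limsup_n\bar\mu_n(\varphi)\le\|\psi\|_\infty\big(m(\varphi^*)+\varepsilon\big).
\end{equation}
Choose continuous $\varphi_i\downarrow0$ such that each $\varphi_i$ equals $1$ outside a compact set. By Dini's theorem, $\varphi_i^*\downarrow0$ pointwise. So \eqref{e:dom} shows that $(\bar\mu_n)$ is tight. If $K$ is compact, then so is $K'=\{gu_{-s}\mid g\in K,\ 0\le s\le1\}$, and $\mu_n(M\setminus K')\le\bar\mu_n(M\setminus K)$. Hence $(\mu_n)$ is tight.

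Next, let $E\subset P$ be compact and choose continuous $\varphi_i\downarrow1_E$ with values in $[0,1]$. By Dini's theorem again, $\varphi_i^*\downarrow0$ outside $P$. So \eqref{e:dom} gives $\bar\mu(E)\le\|\psi\|_\infty\varepsilon$. As $\varepsilon$ and $E$ are arbitrary, $\bar\mu(P)=0$.

\emph{Step 2: every limit point $\mu$ is invariant under $u_1$.}
We have
\[
\gamma_ju_1=\gamma_{j+1}\,a_{\ell_j/\ell_{j+1}},\qquad 0\le j\le N-2 .
\]
Let $\varphi$ be continuous with compact support, and let $\eta>0$. Choose $\delta>0$ such that $|\varphi(ga_y)-\varphi(g)|\le\eta$ for all $g$ whenever $|y-1|\le\delta$. The indices $j$ with $|\ell_j/\ell_{j+1}-1|>\delta$ satisfy $\sum\ell_{j+1}\le\nu(\pi_n)/\delta$. We compare the $j$-th term of $\mu_n(\varphi(\cdot\,u_1))$ with the $(j+1)$-th term of $\mu_n(\varphi)$. This gives
\[
|\mu_n(\varphi(\cdot\,u_1))-\mu_n(\varphi)|\le C\Big(\nu(\pi_n)+\max_j|\psi(t_{j+1})-\psi(t_j)|+\eta+\frac{\nu(\pi_n)}{\delta}\Big),
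\]
where $C$ depends only on $\varphi$ and $\psi$. Now let $n\to\infty$ and then $\eta\downarrow0$.

\emph{Step 3: $\mu=m$.}
By Step 2, $\bar\mu$ is invariant under the whole flow. For $\Lambda_1$, (H2) gives $\bar\mu=m$. For $\Lambda_0$, the same follows from (H3), Step 1 and the ergodic decomposition. Thus $m$ is an average of the translates of $\mu$ by $u_s$, $0\le s\le1$. Each translate is invariant under $u_1$. By (H1), $m$ is extremal among such measures, so almost every translate equals $m$. Since $m$ is flow invariant, $\mu=m$.
\end{proof}

\subsection{Proofs of the results from Section~\ref{s:spaces}}

Let $x$ be H\"older continuous of order $H$. Define its normalized increments along $\pi_n$ by
\[
\zeta_n(r):=\ell_j^{-H}\big(x(t_{j+1})-x(t_j)\big),\qquad r\in[t_j,t_{j+1}).
\]
These functions are uniformly bounded. Since $Hp=1$, we have, uniformly in $t$,
\begin{equation}\label{e:zeta}
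[x]^p_{\pi_n}(t)=\int_0^t|\zeta_n(r)|^p\,dr+O(\operatorname{mesh}\pi_n).
\end{equation}
For $p=2$, the covariation sums of $x$ and $\tilde x$ equal $\int_0^t\zeta_n\tilde\zeta_n\,dr$ up to the same error.

\begin{proof}[Proof of Theorem~\ref{t:modular}]
Let $\sigma=k/2+H$. Since $f(t+iy)$ decays exponentially as $y\to\infty$, the function
\[
X(t)=\int_0^\infty y^{\sigma-1}f(t+iy)\,dy
\]
is well defined and $1$-periodic. By \eqref{e:lip} it is H\"older continuous of order $H$. So its Fourier series converges uniformly, by the Dini--Lipschitz test. By Fubini's theorem, its Fourier coefficients are $\Gamma(\sigma)(2\pi n)^{-\sigma}c_n$ for $n\ge1$ and zero otherwise. Hence
\[
S_f-S_f(0)=\frac{(2\pi)^\sigma}{\Gamma(\sigma)}\,x^f .
\]
For $x^f$ we have $\zeta_n=\xi_f\circ g_n$ by \eqref{e:incr}. Part (a) follows from \eqref{e:zeta} and Proposition~\ref{p:equi} with $\varphi=|\xi_f|^p$. For (b), take $\varphi=\xi_f\xi_{\tilde f}$ and use \eqref{e:cov} together with $\int_0^\infty(1-\cos v)v^{-2}\,dv=\pi/2$.
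\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:poincare}]
The series is $\sum_{g\in\Lambda_1}\phi_g$ for $\phi(z)=(2i/(z+i))^k$. It is a classical Poincar\'e series and converges absolutely and locally uniformly for $k>2$. So it is a cusp form of weight $k$. In the coordinates that define $\Lambda_1$,
\[
P_k(i)=\sum_{a^2+c^2=1+3(b^2+d^2)}(a-ic)^{-k}.
\]
Since $4$ divides $k$, the four terms with $b=d=0$ contribute $4$. An integer $n\ge1$ has at most $8\sqrt n$ representations as a sum of two squares. So the remaining terms contribute in absolute value at most
\[
\sum_{n\ge1}64\sqrt{n(3n+1)}\,(3n+1)^{-k/2}\le64\sum_{n\ge1}(3n+1)^{-5}<1 .
\]
Thus $P_k(i)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The function $w_y$ is bounded by $\|w\|_\infty$ and has Lipschitz constant at most $2\|w\|_\infty/y$. Together with \eqref{e:lip}, this gives
\begin{equation}\label{e:wlip}
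|w_y(t)F(u_ta_y)-w_y(s)F(u_sa_y)|\le C\|w\|_\infty\min\{1,|t-s|/y\}.
\end{equation}
Multiplying by $y^{H-1}$ and integrating gives the H\"older bound.

Let $r\in(0,1)$ be a Lebesgue point of $w$. Let $[t,t+\ell)$ be the interval of $\pi_n$ that contains $r$, and put $g=u_ta_\ell$. After the substitution $y\mapsto\ell y$, the normalized increment of $x_w^f$ is
\[
\zeta_n(r)=\Re\int_0^{1/\ell}y^{H-1}\Big(w_{\ell y}(t+\ell)F(gu_1a_y)-w_{\ell y}(t)F(ga_y)\Big)\,dy .
\]
Fix $y$. Both $w_{\ell y}(t)$ and $w_{\ell y}(t+\ell)$ are averages of $w$ over intervals of length $\ell y$ that lie within distance $\ell(1+y)$ of $r$. So both tend to $w(r)$ as $n\to\infty$. Since $F$ is bounded, the integrand differs by $o(1)$ from the integrand of $w(r)\Phi_f(g)$. By \eqref{e:wlip} and \eqref{e:lip}, both integrands are dominated by $Cy^{H-1}\min\{1,1/y\}$. Dominated convergence yields
\[
\zeta_n(r)-w(r)\,\xi_f(g_n(r))\longrightarrow0 .
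\]
This holds for almost every $r$, and both terms are uniformly bounded. We may therefore replace $\zeta_n$ by $w\cdot(\xi_f\circ g_n)$ in \eqref{e:zeta}.

Part (a) now follows from Proposition~\ref{p:equi} with $\psi=|w|^p$ and $\varphi=|\xi_f|^p$. Part (b) follows with $\psi=w\tilde w$ and $\varphi=\xi_f\xi_{\tilde f}$. For $x^f$ itself, $\zeta_n=\xi_f\circ g_n$ holds exactly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
Assume (a). Take $w=(A')^{1/p}$, and let $f$ be a multiple of $P_{12}$ with $m(|\xi_f|^p)=1$. Then (c) follows from Theorem~\ref{t:main}. Clearly (c) implies (b). Finally, (b) implies (a) by \eqref{e:zeta}, because the $\zeta_n$ are uniformly bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nondiff}]
Step 3 in the proof of Proposition~\ref{p:equi} shows that $m$ is the only $u_1$-invariant probability measure on the compact space $M$. Hence
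\[
\frac1K\sum_{j=0}^{K-1}|\xi_f(gu_j)|^p\longrightarrow m(|\xi_f|^p)>0
\]
uniformly in $g$ as $K\to\infty$. So there are $K$ and $c_0>0$ such that $\max_{j<K}|\xi_f(gu_j)|\ge c_0$ for all $g$. Divide $[t,t+h]$ into $K$ equal parts and take $g=u_ta_{h/K}$. By \eqref{e:incr}, one of the $K$ increments has modulus at least $c_0(h/K)^H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $L$ be the H\"older constant of $x$, and put
\[
d_i:=n^H\big(x(\tfrac{i+1}n)-x(\tfrac in)\big),\qquad 0\le i<n.
\]
Then $|d_i|\le L$. By assumption, $n^{-1}\sum_i|d_i|^p$ is bounded away from zero for infinitely many $n$, and we consider only these $n$. So there is $\eta>0$ such that the set $S=\{i\mid|d_i|\ge\eta\}$ has at least $\eta n$ elements.

Choose an integer $J_0\ge2$ with $2/J_0<\delta$, and then an integer $B$ with $\eta B/2\ge J_0+1$. Split the indices into consecutive blocks of length $B$, the last one possibly shorter. For large $n$, at least $\eta n/(3B)$ blocks contain more than $J_0$ elements of $S$. In each such block, the first and the last element of $S$ differ by an integer in $[J_0,B]$. By the pigeonhole principle, there are an integer $J\in[J_0,B]$, a residue $\rho$, and a set $T$ of at least $\eta n/(10B^3)$ indices such that
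\[
i\in S,\qquad i+J\in S,\qquad i\equiv\rho\pmod{3J},\qquad 3B\le i\le n-3B\qquad(i\in T).
\]

Start from the partition that consists of $0$, $1$ and the points $i/n$ with $i\equiv\rho\pmod J$. For each $i\in T$ choose $\alpha,\beta\in\{0,1\}$, and replace the two points $i/n$ and $(i+J)/n$ by $(i+\alpha)/n$ and $(i+J+\beta)/n$. This changes three consecutive intervals. The triples belonging to different $i\in T$ are disjoint. All interior intervals have lengths in $[(J-1)/n,(J+1)/n]$, so
\[
\nu\le 2/J+O(B/n)\le\delta
\]
for large $n$, whatever choices are made.

Let $Q(\alpha,\beta)$ be the contribution to $[x]^p_\pi(1)$ of the triple belonging to $i$. Its first term depends only on $\alpha$ and its last term only on $\beta$. With $D=n^H(x(\frac{i+J}n)-x(\frac in))$ we therefore get
\[
Q(0,0)+Q(1,1)-Q(0,1)-Q(1,0)=\frac1n\,\Theta(D,d_i,d_{i+J}),
\]
where
\begin{align*}
\Theta(D,a,b)&=|D|^p+|D+b-a|^p-|D+b|^p-|D-a|^p\\
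&=-p(p-1)\int_0^a\!\!\int_0^b|D+v-u|^{p-2}\,dv\,du .
\end{align*}
The continuous function $\Theta$ has no zero on the compact set where $|D|\le LB^H$ and $\eta\le|a|,|b|\le L$. So $|\Theta|\ge c_1>0$ there, and
\[
\max Q-\min Q\ge\frac{c_1}{2n}.
\]
Let $\pi_n^+$ use a maximizing pair $(\alpha,\beta)$ for every $i\in T$, and let $\pi_n^-$ use a minimizing pair. The two sums then differ by at least $c_1\eta/(20B^3)$.
\end{proof}

\subsection{An auxiliary result on iterated integrals}

From now on $H=1/2$, $\Lambda=\Lambda_1$, and $x$ is the driver \eqref{e:driver}. We write $\xi=(\xi_{f^1},\dots,\xi_{f^d})^\top$, and $F$ now denotes the vector with components $\Re f^i_g(i)$. It is a smooth function on the compact manifold $M$. We need the quantitative form of (H2), due to Burger \cite{Burger}.
\begin{enumerate}[\rm(H5)]
\item There are $q\in\mathbb N$ and $\kappa_0>0$ such that, for all smooth $\varphi$, all $g\in M$ and all $T\ge1$,
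\[
\Big|\frac1T\int_0^T\varphi(gu_s)\,ds-m(\varphi)\Big|\le C\|\varphi\|_{C^q}\,T^{-\kappa_0}.
\]
\end{enumerate}
Torsion in $\Lambda_1$ is harmless here, since one can pass to a finite cover of $M$. If $\varphi$ is only H\"older continuous of order $1/2$, we mollify it at the scale $T^{-\kappa_0/(q+1)}$. The left-hand side is then seen to be at most $C_\varphi T^{-\kappa}$ for some $\kappa\in(0,1/2]$.

\begin{lemma}\label{l:area}
There is a continuous function $\Psi:M\to\R^{d\times d}$ with $m(\Psi)=\frac12\Id$ such that
\[
I_{s,t}:=(t-s)\,\Psi(\Lambda u_sa_{t-s}),\qquad s<t,
\]
satisfies Chen's relation
\[
I_{s,v}=I_{s,t}+I_{t,v}+x_{s,t}\otimes x_{t,v},\qquad s<t<v.
\]
\end{lemma}

\begin{proof}
For $g\in M$ and $\varepsilon>0$, put
\[
x_g^\varepsilon(t):=\int_\varepsilon^\infty y^{-1/2}\big(F(gu_ta_y)-F(ga_y)\big)\,dy,\qquad
\Psi^\varepsilon(g):=\int_0^1x_g^\varepsilon(t)\otimes\dot x_g^\varepsilon(t)\,dt .
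\]
Let $UF(g)=\frac{d}{ds}F(gu_s)|_{s=0}$. Since $u_{t+s}a_y=u_ta_yu_{s/y}$, we have
\[
\dot x_g^\varepsilon(t)=\varepsilon^{-1/2}D(gu_ta_\varepsilon),\qquad\text{where}\quad D(g):=\int_1^\infty y^{-3/2}\,UF(ga_y)\,dy .
\]
For $y\ge1$, right translation by $a_y$ has Lipschitz constant at most $Cy$ on $M$. So if $g$ and $g'$ have distance $\delta$, then
\[
|D(g)-D(g')|\le C\int_1^\infty y^{-3/2}\min\{1,y\delta\}\,dy\le C\delta^{1/2}.
\]
Hence $B:=F\otimes D-D\otimes F$ is H\"older continuous of order $1/2$.

The diagonal entries of $B$ vanish. For $i\neq j$ the weights of $f^i$ and $f^j$ differ. By Lemma~\ref{l:kernel}, the functions $F_i(\cdot\,u_ta_y)$ and $F_j(\cdot\,u_{t'}a_{y'})$ are then orthogonal in $L^2(m)$ for all $t,t',y,y'$. This orthogonality is preserved under differentiation and integration in the parameters. Therefore
\begin{equation}\label{e:orth}
m(B)=0\qquad\text{and}\qquad m(\Psi^\varepsilon_{ij})=0\quad\text{for }i\ne j .
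\end{equation}

Put $Y(t)=\varepsilon^{1/2}F(gu_ta_\varepsilon)$, so that $-\varepsilon\,\partial_\varepsilon x_g^\varepsilon(t)=Y(t)-Y(0)$. Differentiating $\Psi^\varepsilon$ and integrating by parts gives
\[
-\varepsilon\,\partial_\varepsilon\Psi^\varepsilon(g)=\int_0^1B(gu_ta_\varepsilon)\,dt+x_g^\varepsilon(1)\otimes Y(1)-Y(0)\otimes x_g^\varepsilon(1).
\]
Let $\varepsilon\le1$. Since $gu_ta_\varepsilon=ga_\varepsilon u_{t/\varepsilon}$, the integral is the average of $B$ over a horocycle arc of length $1/\varepsilon$. It is $O(\varepsilon^\kappa)$ by (H5) and \eqref{e:orth}. The other two terms are $O(\varepsilon^{1/2})$, because $x_g^\varepsilon(1)$ is bounded by \eqref{e:lip}. All these bounds are uniform in $g$. So the continuous functions $\Psi^\varepsilon$ converge uniformly, as $\varepsilon\downarrow0$, to a continuous function $\Psi$.

On the diagonal, $\Psi^\varepsilon_{ii}(g)=\frac12x_{g,i}^\varepsilon(1)^2\to\frac12\xi_i(g)^2$. Together with \eqref{e:orth}, this gives $m(\Psi)=\frac12\Id$.

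Finally, let $x^\varepsilon$ be $x^\varepsilon_g$ for $g=\Lambda$. Then $x^\varepsilon\to x$ uniformly. With $\ell=t-s$ and $g=\Lambda u_sa_\ell$ we have $x^\varepsilon_{s,s+\ell v}=\ell^{1/2}x_g^{\varepsilon/\ell}(v)$. Hence
\[
\int_s^tx^\varepsilon_{s,r}\otimes\dot x^\varepsilon(r)\,dr=\ell\,\Psi^{\varepsilon/\ell}(g)\longrightarrow I_{s,t}.
\]
The integrals on the left satisfy Chen's relation with $x^\varepsilon$ in place of $x$, and the relation passes to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ito}}

Put $\X_{s,t}:=I_{s,t}-\frac12(t-s)\Id$. Let $W(z)$ be the linear map given by
\[
W(z)(u\otimes v)=\big(DV(z)[V(z)u]\big)v .
\]
We use the uniqueness theorem for rough differential equations in Davie's formulation; see \cite{Davie} and \cite[Sections 8.5 and 8.7]{FH}. For $b,V\in C_b^3$, it states that there is at most one continuous function $z$ with $z(0)=z_0$ such that
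\begin{equation}\label{e:davie}
z_{s,t}=b(z(s))(t-s)+V(z(s))x_{s,t}+W(z(s))\X_{s,t}+O(|t-s|^{3/2}).
\end{equation}
Here the theorem is applied to the path $(t,x(t))$. Its second level consists of $\X$ and of Stieltjes integrals involving the time component. The latter are $O(|t-s|^{3/2})$ and so belong to the remainder.

\begin{proof}[Proof of Theorem~\ref{t:ito}]
Let $(\pi_n)$ be slowly varying. For points $t_i\le t_j$ of $\pi_n$, Chen's relation gives
\[
\X^n_{ij}:=\sum_{i\le l<j}x_{t_i,t_l}\otimes x_{t_l,t_{l+1}}=I_{t_i,t_j}-\int_{t_i}^{t_j}\Psi(g_n(r))\,dr ,
\]
where $I_{t,t}=0$. By Lemma~\ref{l:area} and Proposition~\ref{p:equi},
\begin{equation}\label{e:Xn}
|\X^n_{ij}|\le C(t_j-t_i)\qquad\text{and}\qquad\max_{i\le j}|\X^n_{ij}-\X_{t_i,t_j}|\longrightarrow0 .
\end{equation}

Let $(z_j)$ be the Euler scheme on $\pi_n$. Write $x_{ij}=x_{t_i,t_j}$ and put
\[
R_{ij}:=z_j-z_i-b(z_i)(t_j-t_i)-V(z_i)x_{ij}-W(z_i)\X^n_{ij}.
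\]
We claim that there are constants $L$ and $h_0\in(0,1]$, independent of $n$, such that
\begin{equation}\label{e:R}
|R_{ij}|\le L(t_j-t_i)^{3/2}\qquad\text{whenever }t_j-t_i\le h_0 .
\end{equation}
We follow Davie's argument \cite{Davie} and use induction on $j-i$. We have $R_{ii}=R_{i,i+1}=0$. For $i\le l\le j$, Chen's relation for $\X^n$ gives
\begin{align*}
R_{ij}-R_{il}-R_{lj}&=\big(b(z_l)-b(z_i)\big)(t_j-t_l)+\big(W(z_l)-W(z_i)\big)\X^n_{lj}\\
&\quad+\big(V(z_l)-V(z_i)-DV(z_i)[V(z_i)x_{il}]\big)x_{lj}.
\end{align*}
Suppose that $t_j-t_i\le h\le1$ and $|R_{il}|\le h$. Then $z_l-z_i=V(z_i)x_{il}+O(h)=O(h^{1/2})$. So the right-hand side is bounded by $C_1h^{3/2}$, where $C_1$ does not depend on $L$ or $n$. We choose
\[
L=\frac{2C_1}{1-2^{-1/2}},\qquad h_0=\min\{1,L^{-2}\}.
\]

Now let $j-i\ge2$ and $h=t_j-t_i\le h_0$. Choose $l$ with $i\le l<j$ such that $[t_l,t_{l+1}]$ contains the midpoint of $[t_i,t_j]$. By the induction hypothesis, $|R_{il}|$ and $|R_{l+1,j}|$ are at most $L(h/2)^{3/2}\le h$. We apply the bound above to the triples $(i,l,j)$ and $(l,l+1,j)$ and obtain
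\[
|R_{ij}|\le|R_{il}|+|R_{l+1,j}|+2C_1h^{3/2}\le(2^{-1/2}L+2C_1)h^{3/2}=Lh^{3/2}.
\]
This proves \eqref{e:R}.

By \eqref{e:Xn} and \eqref{e:R}, the piecewise linear interpolations of the Euler schemes are bounded in the H\"older norm of order $1/2$. By the Arzel\`a--Ascoli theorem they have uniform limit points. Again by \eqref{e:Xn} and \eqref{e:R}, every limit point satisfies \eqref{e:davie}. The relation \eqref{e:davie} does not involve the partitions and has at most one solution $z$. This proves (a).

For (b), we sum \eqref{e:davie} over the intervals of $\pi_n$ that lie in $[0,t]$. The remainders contribute $O((\operatorname{mesh}\pi_n)^{1/2})$, and the drift terms converge to $\int_0^tb(z(s))\,ds$. Since $z$ is uniformly continuous, the terms with $W$ add up to
\[
\int_0^tW(z(r))\big(\Psi(g_n(r))-\tfrac12\Id\big)\,dr+o(1).
\]
This tends to zero uniformly in $t$, by Proposition~\ref{p:equi} and Lemma~\ref{l:area}.

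For (c), note that \eqref{e:davie} and \eqref{e:incr} give
\[
z_{t_j,t_{j+1}}=\ell_j^{1/2}\,V(z(t_j))\,\xi(g_n(t_j))+O(\ell_j).
\]
So the covariation sums of $z$ equal
\[
\int_0^tV(z(r))\,(\xi\xi^\top)(g_n(r))\,V(z(r))^\top\,dr+o(1).
\]
By \eqref{e:cov} and our normalization, $m(\xi\xi^\top)=\Id$. A last application of Proposition~\ref{p:equi} completes the proof.
\end{proof}

\end{document}
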